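\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\upshape(\alph*)}
\numberwithin{equation}{subsection}
\newtheorem{MainTheorem}[equation]{Main Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wX}{\mathsf{X}}
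\newcommand{\St}{\mathrm{St}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Fractal behavior in symmetric monoidal categories]{Fractal behavior of tensor powers in symmetric monoidal categories in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded factor, the number of indecomposable summands in the tensor powers of any object of any symmetric tensor category of moderate growth in prime characteristic. The result extends to nonabelian rigid categories without zero divisors, such as finite spectra. The subexponential factor is always given by a semisimple algebraic group.
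\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p>0$. Let $\bC$ be an essentially small, $\bk$-linear, additive and idempotent complete rigid symmetric monoidal category with finite dimensional morphism spaces. We assume that $\bC$ has \emph{no zero divisors}: a tensor product of nonzero objects is nonzero. The main examples are the (always symmetric) \emph{tensor categories}, which are abelian, have objects of finite length, and satisfy $\End(\one)=\bk$.

Write $\nu(M)$ for the number of indecomposable summands of an object $M$, counted with multiplicity. For $X\neq 0$ we are interested in
\[
b_{n}=b_{n}(X):=\nu(X^{\otimes n}).
\]
For group representations, Coulembier, Etingof, Ostrik and Tubbenhauer \cite{CEOT} put forward the ansatz
\begin{equation}\label{Eq:Ansatz}
b_{n}\sim h(n)\cdot n^{\tau}\cdot\beta^{n},\qquad h\text{ bounded away from }0\text{ and }\infty,
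\end{equation}
and left open how generally it holds. We show that it holds for $\bC$ and $X$ as above whenever $b_{n}$ grows at most exponentially, and we find all exponents $\tau$ that occur.

\subsection{The exponential factor}

For representations of groups and supergroups, \cite{COT} gives
\begin{equation}\label{Eq:COT}
\lim_{n\to\infty}\sqrt[n]{b_{n}(X)}=\dim_{\bk}X.
\end{equation}
In characteristic zero this covers all tensor categories of \emph{moderate growth}, meaning those in which the lengths $\ell(X^{\otimes n})$ grow at most exponentially, by Deligne's theorem \cite{De2}. In characteristic $p$ there are many more, such as the Verlinde categories $\Ver_{p^{r}}$ of \cite{BEO} and the representation categories of group schemes in them. There $\beta$ need not be an integer.

\subsection{The main theorem -- the subexponential factor}

In semisimple situations $\tau$ is a half integer, see \cite{CEO2}, and for finite tensor categories it is zero, see \cite{CEOT}. The main result of \cite{CEOT} is that the vector representation of $SL_{2}$ satisfies \eqref{Eq:Ansatz} with the transcendental, or \emph{fractal}, exponent
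\[
t_{p}=\tfrac{1}{2}\log_{p}\tfrac{p+1}{2}-1.
\]
Larsen \cite{La} found this independently for $p=2$. Sheu \cite{Sh} treated all tilting modules of $SL_{2}$, and Lahiri and Sheu \cite{LS} refined the asymptotics for odd $p$. All of these fractal exponents concern $SL_{2}$.

Let $G$ be a simply connected semisimple algebraic group over $\bk$, possibly trivial. Let $D$ be the sum of the dimensions of its $p^{\rk G}$ restricted simple modules, and put
\begin{equation}\label{Eq:Tau}
\tau(G):=\tfrac{1}{2}\big(\log_{p}D-\dim G\big).
\end{equation}
For $SL_{2}$ we have $D=p(p+1)/2$, so $\tau(SL_{2})=t_{p}$. For $SL_{3}$ and $p=2$ we have $D=15$ and $\tau\approx-2.047$.

\begin{Notation}
We write $f\asymp g$ if $f/g$ lies between two positive constants. The letters $c,C$ denote positive constants that may change from line to line.
\end{Notation}

\begin{MainTheorem}\label{T:Main}
Let $X\in\bC$ be nonzero, and assume that $b_{n}(X)$ grows at most exponentially.
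\begin{enumerate}
\item There are $\beta\geq 1$ and a simply connected semisimple group $G$ such that
\[
b_{n}\asymp n^{\tau(G)}\cdot\beta^{n},\qquad n\geq 1.
\]
\item Let $F$ be a linear symmetric monoidal functor from $\bC$ to a tensor category of moderate growth that kills no nonzero object. Then $\beta=\lim_{n\to\infty}\ell(F(X)^{\otimes n})^{1/n}$.
\end{enumerate}
In particular, \eqref{Eq:Ansatz} holds for every nonzero object of every tensor category of moderate growth over $\bk$, and $\beta$ is the growth rate of $\ell(X^{\otimes n})$.
\end{MainTheorem}

No fiber functor is assumed to exist. The group $G$ is constructed from $X$, and in general it does not act on $X$.

\begin{Example}\label{E:Super}
Let $X$ be any faithful representation of a connected reductive group or, for odd $p$, of an algebraic supergroup whose even part is connected reductive. Then $G$ can be taken to have the root system of that reductive group, see Section~\ref{SS:Super}. So every $\tau(G)$ occurs. For instance, $GL(2|2)$ gives $2t_{p}$. The $SL_{2}$-module $\mathrm{Sym}^{2}\bk^{2}$ gives $t_{p}$ for all $p$, including the non-tilting case $p=2$, which answers question (iii) in the introduction of \cite{CEOT}.
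\end{Example}

\begin{Example}
Take the homotopy category of finite spectra, tensor its morphism groups with $\bk$, and split idempotents. Here $\nu$ counts $p$-complete wedge summands, where a summand whose endomorphism ring has residue field $\mathbb{F}_{p^{f}}$ counts $f$ times. Homology with coefficients in $\bk$ is a functor as in (b), and its existence implies our hypotheses. Hence
\[
\nu(X^{\wedge n})\asymp n^{\tau(G)}\cdot\big(\dim H_{\ast}(X;\mathbb{F}_{p})\big)^{n}
\]
for some $G$. Similarly, the theorem applies to vector bundles on a connected proper $\bk$-scheme, where $\beta$ is the rank.
\end{Example}

\begin{Remark}
Let $R^{+}$ be the set of positive roots of $G$. The largest restricted simple module has dimension $p^{|R^{+}|}$, so $\tau(G)\leq-|R^{+}|/2$. Thus the possible exponents form a discrete set, and each of them is $0$, $t_{p}$, or at most $-1$. By the Gelfond--Schneider theorem, $\tau(G)$ is transcendental unless $D$ is a power of $p$.
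\end{Remark}

\subsection{Proof outline of Main Theorem \ref{T:Main}}

In Section~\ref{S:Hull} we divide $\bC$ by the largest tensor ideal that kills no object. We embed the quotient in a tensor category $\bE$ in which every morphism splits after tensoring with a nonzero object. In Section~\ref{S:Fiber} we show that $\bE$ is a finite extension of the representation category of a reductive group, which produces $G$. In Section~\ref{S:Full} we prove that $\bC\to\bE$ is full on a nonzero ideal, so that summands can be counted in $\bE$. They are counted in Section~\ref{S:Count}, by a higher rank version of the Mahler type equation of \cite{CEOT}.

The first step is modeled on work of Andr\'e, Kahn and O'Sullivan in characteristic zero \cite{AK,OS}. Our way of deducing rigidity from moderate growth adapts an idea of Etingof and Penneys \cite{EP}, and splitting objects come from \cite{BEO,Co}. The second step follows Deligne's method of adjoining points of commutative algebras \cite{De2}, and uses the Frobenius kernels of Coulembier and Sherman \cite{CS}.

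\begin{Remark}
Theorem~\ref{T:Fiber} provides functors to finite tensor categories. Together with \cite{CF} it shows that a finitely generated tensor category of moderate growth fibers over some $\Ver_{p^{r}}$ after extension of scalars, as conjectured in \cite{BEO}. We do not use this consequence and claim no priority for it. The bibliography of arXiv:2612.20159 lists a manuscript named after that conjecture, which we have not seen.
\end{Remark}

\subsection{Odds and ends}

We leave the following open.
\begin{enumerate}[label=(\roman*)]
\item We only bound $h(n)$. Is it asymptotically periodic in $\log n$ along arithmetic progressions, as it is for $SL_{2}$?
\item What happens when there are zero divisors, as in stable module categories?
\item Which groups $G$ arise from finite spectra?
\end{enumerate}

\section{Abelian hulls}\label{S:Hull}

A \emph{pseudo-tensor category} is an essentially small, $\bk$-linear, additive, rigid symmetric monoidal category. Monoidal functors are $\bk$-linear and symmetric. We also allow tensor categories over extension fields of $\bk$. A \emph{word} is a tensor product of copies of $X$ and $X^{\ast}$. A tensor category is \emph{generated} by $X$ if all its objects are subquotients of direct sums of words.

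\subsection{Moderate objects}

Call $X$ \emph{moderate} if $\bk S_{n}\to\End(X^{\otimes n})$ is not injective for some $n$. A tensor category has moderate growth if and only if all its objects are moderate \cite[Proposition 4.7]{CEO1}.

\begin{Lemma}\label{L:Moderate}
Moderate objects are closed under direct sums, summands, duals and tensor products. In an abelian pseudo-tensor category with simple unit they have finite length.
\end{Lemma}

\begin{proof}
We use the argument of Regev and Latyshev from PI theory. Suppose a nonzero element of $\bk S_{d}$ kills $X^{\otimes d}$. Then a permutation with a decreasing subsequence of length $d$ acts on $X^{\otimes n}$ as a combination of lexicographically smaller ones. At most $(d-1)^{2n}$ permutations have no such subsequence. So $X$ is moderate if and only if the image of $\bk S_{n}$ has at most exponential dimension, and this property is preserved by the listed operations.

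If $X$ has a filtration with nonzero subquotients $X_{1},\dots,X_{n}$, then different permutations send $X_{1}\otimes\dots\otimes X_{n}\neq 0$ to different summands of $(\mathrm{gr}\,X)^{\otimes n}$. So $\bk S_{n}$ acts faithfully, and $n<d$.
\end{proof}

The next lemma is a substitute for the determinant.

\begin{Lemma}\label{L:Det}
Let $X\neq 0$ be a moderate object of a tensor category. There are $m\geq 0$ and $Z\neq 0$ such that $Z\otimes X^{\ast}$ is a subquotient of a direct sum of copies of $X^{\otimes m}$.
\end{Lemma}

\begin{proof}
Let $0\neq x\in\bk S_{n}$ kill $X^{\otimes n}$, with $n$ minimal. Multiplying by a permutation, we can assume that the part $x_{0}$ of $x$ supported on $S_{n-1}$ is nonzero. By minimality its image $Z\subset X^{\otimes(n-1)}$ is nonzero. Under $\End(X^{\otimes n})\cong\End(X^{\otimes(n-1)}\otimes X^{\ast})$, permutations outside $S_{n-1}$ become morphisms that factor through $X^{\otimes(n-2)}$. So $x_{0}\otimes X^{\ast}$ factors through a direct sum of copies of $X^{\otimes(n-2)}$.
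\end{proof}

\subsection{Construction of the hull}

\begin{Theorem}\label{T:Hull}
Let $\bP\neq 0$ be a pseudo-tensor category whose objects are moderate, and in which tensor products of nonzero morphisms are nonzero. There is a faithful monoidal functor from $\bP$ to a tensor category $\bE$ over an extension field of $\bk$ such that:
\begin{enumerate}
\item Every object of $\bE$ is a quotient of an object of $\bP$.
\item For every morphism $g$ of $\bE$ between objects of $\bP$, there is a nonzero $u\colon W\to\one$ in $\bP$ such that $g\otimes u$ lies in $\bP$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textit{Step 1: localization.} Consider linear presheaves on $\bP$ with the Day convolution. The objects of $\bP$ are projective, rigid and flat generators. Call a presheaf $T$ \emph{torsion} if, for every $x\colon M\to T$ with $M\in\bP$, we have $x\otimes u=0$ for some nonzero $u\colon W\to\one$ in $\bP$. Since such $u$ are closed under $\otimes$, the torsion presheaves form a localizing subcategory.

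This subcategory is stable under tensoring with $\bP$, by adjunction. So it contains all $\mathrm{Tor}_{i}(T,T')$ with $T$ torsion. Therefore the quotient $\bA$ is a closed symmetric monoidal Grothendieck category, and the quotient functor is exact and monoidal.

Objects of $\bP$ have no nonzero torsion subobjects, so $\bP\to\bA$ is faithful. For $M,N\in\bP$, a morphism $M\to N$ in $\bA$ is represented on a subpresheaf of $M$ with torsion quotient. Some $M\otimes u$ factors through that subpresheaf, which gives (b). The cokernel of any nonzero $u\colon W\to\one$ is torsion, so $\one$ is simple in $\bA$.

\textit{Step 2: quasi-inverses.} Let $f\colon M\to N$ be a morphism between rigid moderate objects of $\bA$, with image $Z$. We claim that there are $W\in\bP$, an epimorphism $w\colon W\to\one$ and $g\colon W\otimes N\to M$ with
\begin{equation}\label{Eq:Regular}
f\circ g\circ(W\otimes f)=w\otimes f.
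\end{equation}
Let $J$ be the image of the natural morphism $M\otimes N^{\ast}\to\underline{\End}(Z)$. It suffices to show that the unit $\one\to\underline{\End}(Z)$ factors through $J$. Indeed, the pullback of $M\otimes N^{\ast}\to J$ then maps onto $\one$, and some $W\in\bP$ maps to this pullback with nonzero composite to $\one$.

Suppose it does not factor, so that $\one\to\underline{\End}(Z)/J$ is a monomorphism. We show by induction on $n$ that $f^{\otimes n}\circ x=0$ implies $x=0$, for $x\in\bk S_{n}$. This will contradict that $M$ is moderate. The case $n=0$ is clear. Applying $x$ to $Z^{\otimes n}$ and pairing the first $n-1$ factors with $N^{\ast}$ gives
\[
T_{x}\colon(N^{\ast})^{\otimes(n-1)}\otimes M^{\otimes(n-1)}\longrightarrow\underline{\End}(Z)\subset\underline{\Hom}(M,N).
\]
This is the mate of $f^{\otimes n}\circ x$, so it vanishes. For $\sigma\notin S_{n-1}$ the morphism $T_{\sigma}$ factors through $J$. For $\sigma\in S_{n-1}$ it is the mate of $f^{\otimes(n-1)}\circ\sigma$, followed by the unit. Reducing modulo $J$ gives $f^{\otimes(n-1)}\circ x_{0}=0$, where $x_{0}$ is the part of $x$ supported on $S_{n-1}$. So $x_{0}=0$. The same applies to $x\sigma$ for all $\sigma\in S_{n}$, whence $x=0$.

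\textit{Step 3: images are rigid.} By \eqref{Eq:Regular}, $w\otimes Z$ factors through the flat object $M$. Let $A\subset A'$ and $K=\ker(A\otimes Z\to A'\otimes Z)$. The morphism $W\otimes K\to A\otimes M$ vanishes, as it does in $A'\otimes M$. So the epimorphism $w\otimes K$ is zero and $K=0$. Thus $Z$ is flat, and likewise $Z'=\im f^{\ast}$.

It follows that $Z\otimes Z'$ is the image of $f\otimes f^{\ast}$, which is $J$. So the unit of $\underline{\End}(Z)$ lifts to $Z\otimes Z'$, and hence to $Z\otimes\underline{\Hom}(Z,\one)$. This means that $Z$ is rigid.

\textit{Step 4: the category $\bE$.} Let $\bE\subset\bA$ consist of the rigid quotients of objects of $\bP$. They are moderate. Let $f$ be a morphism of $\bE$, with $w,g$ as in \eqref{Eq:Regular}. Then $\ker f$ is the image of $w\otimes M-g\circ(W\otimes f)$, so it lies in $\bE$.

The mate $N\to W^{\ast}\otimes N$ of $w\otimes N-f\circ g$ factors through $\coker f$. The induced morphism $\coker f\to W^{\ast}\otimes\coker f$ is $w^{\ast}\otimes\coker f$. Its kernel $K$ satisfies $w\otimes K=0$, so $K=0$. Hence $\coker f$ is an image too, and lies in $\bE$.

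Objects of $\bE$ are thus cokernels of morphisms between objects of $\bP$, so their duals are kernels of such and lie in $\bE$. Therefore $\bE$ is abelian and rigid, with simple unit. Lemma~\ref{L:Moderate} gives finite length.
\end{proof}

A morphism $f$ is \emph{split} if $fgf=f$ for some $g$. An object $Y$ \emph{splits} $f$ if $Y\otimes f$ is split. Then so does every summand of any $Y\otimes M$, and in particular $Y^{\ast}$.

\begin{Lemma}\label{L:Exact}
Faithful monoidal functors between tensor categories are exact. For each morphism $f$ of a tensor category there is a nonzero $w\colon W\to\one$ such that any object that splits $w$ also splits $f$.
\end{Lemma}

\begin{proof}
Let $M\xrightarrow{f}N\xrightarrow{f'}L$ be exact. The morphism $M\otimes N^{\ast}\oplus N\otimes L^{\ast}\to N\otimes N^{\ast}$ has cokernel $\coker f\otimes(\ker f')^{\ast}$, in which the coevaluation vanishes. Pulling back, we get $w\neq 0$ and $g,g'$ with
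\[
w\otimes N=f\circ g+g'\circ(W\otimes f').
\]
Such an identity forces exactness, and faithful monoidal functors preserve it. For $L=\coker f$ it gives \eqref{Eq:Regular}, and composing with a section of $Y\otimes w$ splits $Y\otimes f$.
\end{proof}

\subsection{Ample objects}

Call an object $Y_{0}$ of a tensor category \emph{ample} if every morphism is split by a nonzero summand of some $Y_{0}^{\otimes n}$. Taking direct sums of morphisms, finitely many can be split at once.

\begin{Lemma}\label{L:Ample}
If a tensor category generated by a moderate object $X$ has an ample object, then $X$ is ample.
\end{Lemma}

\begin{proof}
First we show that an object $M$ with an ample subquotient $Y_{0}$ is ample. Take $i\colon M_{1}\hookrightarrow M$ and $q\colon M_{1}\twoheadrightarrow Y_{0}$. Given $f$, choose a nonzero summand $Y$ of $Y_{0}^{\otimes n}$ that splits $f$, $i$ and $q$. Then $Y$ and $Y^{\ast}$ split $i^{\otimes n}$ and $q^{\otimes n}$, one factor at a time. By adjunction, $Y\to Y_{0}^{\otimes n}$ lifts to $M_{1}^{\otimes n}$, and $M_{1}^{\otimes n}\to Y$ extends to $M^{\otimes n}$. So $Y$ is a summand of $M^{\otimes n}$.

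Consequently, every morphism is split by a nonzero summand $Y$ of a word. It is then split by $Y\otimes Y^{\ast}$, so $X\otimes X^{\ast}$ is ample. With $Z$ from Lemma~\ref{L:Det}, the object $Z\otimes X^{\ast}\otimes X$ is ample as well. It is a subquotient of a sum of copies of $X^{\otimes(m+1)}$, so $X$ is ample.
\end{proof}

\subsection{Conclusion}

From now on $X\in\bC$ is nonzero and moderate, and $\bC$ consists of the summands of direct sums of words.

\begin{Proposition}\label{P:Envelope}
There are a tensor category $\bE$ over $\bk$ and a monoidal functor $\bC\to\bE$ such that:
\begin{enumerate}
\item It kills no nonzero object, and every object of $\bE$ is a quotient of an object of $\bC$.
\item For every morphism $g$ of $\bE$ between objects of $\bC$, there is a nonzero $Y\in\bC$ such that $Y\otimes g$ comes from $\bC$.
\item Every morphism of $\bE$ is split by a nonzero object of $\bC$. In particular, $X$ is ample in $\bE$.
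\end{enumerate}
These properties, and the numbers $b_{n}$, are preserved by extension of scalars to an algebraically closed field.
\end{Proposition}

\begin{proof}
Let $I$ consist of all $f$ such that $Y\otimes f$ lies in the radical of $\bC$ for every $Y$. This is a tensor ideal containing no identity of a nonzero object. If $u\colon W\to\one$ is not in $I$, then $Y\otimes u$ is a split epimorphism for some indecomposable $Y$. If $Y'$ does the same for $u'$, then $Y\otimes Y'\neq 0$ does so for $u\otimes u'$. By rigidity, $\bP=\bC/I$ satisfies the hypotheses of Theorem~\ref{T:Hull}. Let $\bE$ be its hull.

Part (a) is clear. For (b), compose $Y\otimes g\otimes u$ with a section of $Y\otimes u$. Part (b) implies that each element of the field $\End_{\bE}(\one)$ is algebraic over $\bk$, so this field is $\bk$. By Theorem~\ref{T:Hull}, some nonzero morphism of $\bP$ factors through any given nonzero $w\colon W\to\one$. So (c) follows from Lemmas~\ref{L:Exact} and~\ref{L:Ample}.

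Under extension of scalars only (c) needs an argument. It suffices to split $w=\sum_{i=1}^{r}\lambda_{i}w_{i}$, for linearly independent morphisms $w_{i}\colon W\to\one$ of $\bE$. Any $Y$ that splits the epimorphism $(w_{i})\colon W\to\one^{\oplus r}$ does this.
\end{proof}

\section{Fiber functors}\label{S:Fiber}

In this section, algebras are commutative ind-algebras, and a \emph{point} of $A$ is an algebra morphism $A\to\one$. We use the following conditions on a tensor category, see \cite[Section 2]{CS}.
\begin{enumerate}[leftmargin=2cm]
\item[(GR)] Some symmetric power of any nonzero morphism $M\to\one$ is split.
\item[(MN1)] The symmetric algebra $S(L)$ has finite length for each simple $L\not\cong\one$.
\item[(MN2)] Some symmetric power of any nonsplit morphism $\one\to M$ is zero.
\end{enumerate}
Under these conditions Coulembier and Sherman prove \cite[Section 4]{CS}:
\begin{equation}\label{Eq:CS}
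\parbox{0.82\textwidth}{\emph{Every affine group scheme of finite type has an infinitesimal normal subgroup, a Frobenius kernel, whose quotient is an ordinary algebraic group.}}
\end{equation}
After a further Frobenius map we can assume that this quotient is smooth.

\begin{Theorem}\label{T:Fiber}
Let $\bE$ be a tensor category generated by a moderate object. There is an exact monoidal functor from $\bE$ to a finite tensor category $\bV$, over an algebraically closed field $\bk'\supset\bk$, that satisfies \textup{(GR)}, \textup{(MN1)} and \textup{(MN2)}.
\end{Theorem}

The proof takes up the next two subsections.

\subsection{Adjoining points}

\begin{Lemma}\label{L:Point}
Let $A$ be an algebra in $\bE$, and let $Z\subset A$ be a subobject of finite length that is not nilpotent. There is an exact monoidal functor to a tensor category $\bE'$, whose objects are quotients of objects of $\bE$, in which $A$ has a point that is nonzero on $Z$.
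\end{Lemma}

\begin{proof}
Let $B$ be the quotient of $A$ by an ideal that is maximal among those containing no power of $Z$. Every nonzero ideal of $B$ contains a power of $Z$, so products of nonzero subobjects of $B$ are nonzero. Hence Theorem~\ref{T:Hull} applies to the category $\bP$ of free $B$-modules $M\otimes B$, with $M\in\bE$. Let $\bE'$ be its hull.

The functor $\bE\to\bP\to\bE'$ is faithful, hence exact by Lemma~\ref{L:Exact}. Each subobject $A_{0}\subset A$ of finite length has a morphism to $B$, that is, a morphism $A_{0}\to\one$ in $\bP$. These morphisms form the required point.
\end{proof}

Apply the lemma successively to all pairs $(A,Z)$ with $A$ finitely presented, taking colimits at limit steps. Then repeat this whole process countably often. All the colimits are abelian and rigid with simple unit, and they are generated by the same moderate object. So they are tensor categories by Lemma~\ref{L:Moderate}. In the final one, $\bV$, we have:
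\begin{equation}\label{Eq:Null}
\parbox{0.82\textwidth}{\emph{A finite length subobject of a finitely presented algebra is nilpotent if all points vanish on it.}}
\end{equation}
Applied to quotients of a polynomial ring, this shows that $\bk'=\End(\one)$ is algebraically closed. Applied to symmetric algebras, it gives (MN1) and (MN2).

\begin{Lemma}
The category $\bV$ satisfies \textup{(GR)}.
\end{Lemma}

\begin{proof}
Let $I\subset A$ be an ideal with $I^{2}=0$, and let $t\colon\one\to A/I$. We claim that $t^{p}$ lifts to a morphism $\one\to A$. The pullback of $t$ is an extension $E$ of $\one$ by $I$. Modulo terms with two factors in $I$, the object $E^{\otimes p}$ is an extension of $\one$ by $I^{\oplus p}$. The product $E^{\otimes p}\to A$ factors through its pushout along the sum $I^{\oplus p}\to I$. This pushout is the $p$-fold Baer sum of $E$, so it splits, and the claim follows.

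Now let $\alpha\colon M\to\one$ be nonzero, and let $M'$ be the common kernel of all morphisms $M\to\one$. By \eqref{Eq:Null}, $M'$ generates a nilpotent ideal of $S(M)$. The object $M/M'$ is a sum of copies of $\one$, so there is $t\colon\one\to M/M'$ with $\alpha t=1$. By the claim, some $t^{p^{a}}$ lifts to $S^{p^{a}}M$. This splits $S^{p^{a}}\alpha$.
\end{proof}

\subsection{Finiteness}

\begin{Lemma}\label{L:Ext}
We have $\dim\Ext^{1}_{\bV}(\one,\one)\leq 2$.
\end{Lemma}

\begin{proof}
Let $d=1-\sigma$ act on $M^{\otimes p}$, where $\sigma$ is a $p$-cycle. Recall from \cite{EO} the additive monoidal Frobenius functor $\Fr\colon\bV\to\bV\boxtimes\Ver_{p}$, whose components are
\[
\Fr_{i}(M)=(\ker d\cap\im d^{i-1})/(\ker d\cap\im d^{i}),\qquad 0<i<p.
\]
The Tate cohomology objects $T^{0}(M)=\ker d/\im d^{p-1}$ and $T^{1}(M)=\ker d^{p-1}/\im d$ both have the same length as $\Fr(M)$. They are additive in $M$. A short exact sequence gives a periodic long exact sequence of the $T^{i}$, since the middle layers of the $p$th tensor power are induced from the trivial subgroup. For self-extensions of $\one$, the two connecting maps are $p$-semilinear forms on $\Ext^{1}(\one,\one)$.

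If the dimension exceeds $2$, there is thus a nonsplit self-extension $M$ with $\ell(\Fr M)=2$. On the tensor subcategory generated by $M$, the function $\ell\circ T^{i}$ is subadditive and at most $\ell$. It equals $\ell$ on words in $M$, since $\Fr$ is monoidal. So it equals $\ell$ everywhere, and both $T^{i}$ are exact on this subcategory.

The natural map $T^{0}\to T^{1}$ is invertible on $\one$, hence on the whole subcategory. So there $\Fr=\Fr_{1}=T^{0}$ is exact. By \cite[Theorem 1.1]{CEO1} the subcategory has an exact monoidal functor to the semisimple category $\Ver_{p}$. Thus all symmetric powers of $\one\to M$ are nonzero, contradicting (MN2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Fiber}]
It remains to show that $\bV$ is finite. Let $\pi$ be its fundamental group \cite[Section 8]{De1}. It is of finite type, because $\bV$ is finitely generated, and its representations in $\bV$ form the category $\bV\boxtimes\bV$. The group $\pi(\bk')$ of monoidal automorphisms of the identity functor is commutative.

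Suppose that $\pi(\bk')$ is infinite. By \eqref{Eq:CS}, $\pi$ has a smooth commutative quotient of positive dimension, and hence a quotient $\GG_{m}$ or $\GG_{a}$. In the first case $\bV\boxtimes\bV$, and so $\bV$, has an invertible object $L$ of infinite order. Then $L^{\otimes 2}$ violates (MN1). In the second case
\[
\Ext^{1}_{\bV\boxtimes\bV}(\one,\one)=\Ext^{1}_{\bV}(\one,\one)^{\oplus 2}
\]
is infinite dimensional, contradicting Lemma~\ref{L:Ext}.

So $\mathcal{O}(\pi)$ has finitely many points. It is a quotient of some $S(M)$, so it is an ordinary finitely generated algebra modulo a finitely generated nilpotent ideal. Hence it has finite length. Write $\bV$ as the category of comodules over a coalgebra. Then $\mathcal{O}(\pi)$ is the image of the regular bicomodule under the faithful exact functor $(M,N)\mapsto M^{\ast}\otimes N$. So the coalgebra is finite dimensional.
\end{proof}

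\subsection{Conclusion}

We now extend scalars to $\bk'$ and rename that field $\bk$. By \cite[Theorem 8.17]{De1} there are an affine group scheme $\GG$ of finite type in $\bV$ and a homomorphism $\pi\to\GG$ such that $\bE=\Rep(\GG)$. Here and below, $\Rep$ means representations on which $\pi$ acts in the canonical way. We write $\FPdim$ for the Frobenius--Perron dimension in $\bV$.

\begin{Proposition}\label{P:Structure}
There is a finite normal subgroup scheme $\KK\subset\GG$, containing the image of $\pi$, such that $H=\GG/\KK$ is an ordinary smooth algebraic group. If $\bE$ has an ample object, then $H^{0}$ is reductive, and some $P\in\bE$ restricts to a projective generator of the finite tensor category $\Rep(\KK)$.
\end{Proposition}

Thus $\Rep(H)\subset\bE$. Moreover, $\Hom_{\KK}(M,N)$ is an $H$-module for $M,N\in\bE$, and for $W\in\Rep(H)$ we have
\begin{equation}\label{Eq:Adj}
\Hom_{\bE}(W\otimes M,N)=\Hom_{H}(W,\Hom_{\KK}(M,N)).
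\end{equation}

\begin{proof}
Take a quotient as in \eqref{Eq:CS}. After a Frobenius map, the image of the finite group scheme $\pi$ in it is reduced. This image is central, as $\pi(\bk)$ acts by natural transformations. Dividing by it gives $H$.

Let $W\to\bk$ be a surjection of $H$-modules that is split by $Y\neq 0$. A section is an $H$-invariant element of $W\otimes\End_{\KK}(Y)$ that maps to the identity. The determinant of left multiplication by this element on $S(W)\otimes\End_{\KK}(Y)$ is an invariant of positive degree that maps to $1$. So $H$ is geometrically reductive, and $H^{0}$ is reductive by the theorem of Nagata and Miyata.

Every object of $\Rep(\KK)$ is a subquotient of an object of $\bE$. The projective cover of $\one$ is injective, so it is a summand of some $M|_{\KK}$. The morphisms in $\Hom_{\KK}(M,\one)$ that factor through a projective object form a nonzero subspace $W$. It is stable under $\GG(\bk)$, and hence under $H$. Any $Y\neq 0$ that splits $W\otimes M\to\one$ is projective over $\KK$. Take $P=Y\otimes Y^{\ast}\otimes M'$, where $M'|_{\KK}$ has all simple objects as subquotients.
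\end{proof}

\section{Fullness}\label{S:Full}

\subsection{Tilting modules}

We recall some facts from \cite[II.3, II.4, II.E]{Ja}. Modules with a good filtration have no higher cohomology. They are closed under summands, extensions, cokernels of injections and tensor products.

For $G$ simply connected semisimple, let $G_{j}$ be the $j$th Frobenius kernel and $\St_{j}$ the $j$th Steinberg module. Let $\bJ_{j}$ be the class of tilting modules that are projective over $G_{j}$.
\begin{enumerate}[label=(T\arabic*)]
\item $T(\lambda)\in\bJ_{j}$ if and only if $\lambda-(p^{j}-1)\rho$ is dominant. So $\bJ_{j}$ consists of the summands of the modules $\St_{j}\otimes T$ with $T$ tilting.
\item For any finite dimensional $Y$ and all large $a$, the module $\St_{a}\otimes Y$ is tilting. Hence $\bJ_{j}\otimes Y\subset\bJ_{j}$ for all $j\geq a$.
\item $\St_{1}\otimes\nabla(\mu)^{(1)}\cong\nabla((p-1)\rho+p\mu)$.
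\end{enumerate}
Fact (T2) follows from the tensor identity and Kempf vanishing, applied to $Y$ and $Y^{\ast}$. Its first assertion also holds for general linear groups.

\subsection{Finitely many morphisms suffice}

Let $\bC\to\bE$ be as in Proposition~\ref{P:Envelope}, with scalars extended so that Proposition~\ref{P:Structure} applies. We now remove the dependence of $Y$ on $g$ in Proposition~\ref{P:Envelope}(b).

\begin{Theorem}\label{T:Full}
There is a nonzero $Y\in\bC$ such that, for all $M,N\in\bC$, all morphisms $Y\otimes M\to N$ and $N\to Y\otimes M$ of $\bE$ come from $\bC$.
\end{Theorem}

\begin{proof}
For each $M\in\bE$ fix an epimorphism $q_{M}\colon\widehat{M}\to M$ with $\widehat{M}\in\bC$, taking the identity if $M\in\bC$. Extend this choice multiplicatively to formal tensor products. A morphism $g\colon M\to N$ between such products is \emph{$Y$-liftable} if some $h\colon Y\otimes\widehat{M}\to Y\otimes\widehat{N}$ in $\bC$ satisfies
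\[
(Y\otimes q_{N})\circ h=Y\otimes(g\circ q_{M}).
\]
Call a set of morphisms \emph{bounded} if all its members are $Y$-liftable for a single nonzero $Y\in\bC$.

Finite sets are bounded, by Proposition~\ref{P:Envelope}(b),(c), and so are finite unions of bounded sets. So is the set generated from a bounded set by linear combinations, composition, tensor products and symmetries. Finally, if $Q\neq 0$ and the morphisms $Q\otimes g$ form a bounded set, then so do the $g$, because some nonzero $Y'\in\bC$ is a retract of $Y'\otimes Q^{\ast}\otimes Q$.

\textit{Step 1: for $W\in\Rep(H)$, the morphisms $\one\to W^{\otimes n}$, $n\geq 0$, form a bounded set.} We can assume that $W$ is faithful. Put $\Gamma=GL(W)$. The algebra $A=\bk[\Gamma]^{H}$ is finitely generated, since $H^{0}$ is reductive. By (T2), each $\Gamma$-module is a quotient of a tilting module, so $A=S(U)/I$ with $U$ tilting. Let $R$ be the kernel of $\bigoplus_{d}U^{\otimes d}\to A$.

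We claim that $\St_{a}\otimes R$ has a good filtration for some $a$. The modules $Z$ for which $\St_{a}\otimes Z$ has a good filtration form a class that is closed under extensions and cokernels of injections. It is also closed under tensor products, as $\St_{a}$ is a summand of $\St_{a}\otimes\St_{a}^{\ast}\otimes\St_{a}$. For large $a$ the class contains all $\Lambda^{i}U$. By the Koszul complex it then contains all $S^{e}U$ and all kernels of $S^{e-1}U\otimes U\to S^{e}U$. So it contains the kernels of $U^{\otimes d}\to S^{d}U$.

By the syzygy theorem, the graded ideal $\mathrm{gr}\,I$ has a finite equivariant resolution by finitely generated graded free $S(U)$-modules. These are filtered by modules $S(U)\otimes Y_{i}$, for finitely many finite dimensional $Y_{i}$. Enlarge $a$ so that the class contains the $Y_{i}$. It then contains $I$, and therefore $R$, as claimed.

Let $\varepsilon\colon A\to\bk$ be evaluation at the identity. By Frobenius reciprocity, an $H$-invariant $g\in W^{\otimes n}$ arises by applying $\varepsilon$ to a $\Gamma$-invariant of $W^{\otimes n}\otimes A$. The claim gives $H^{1}(\Gamma,\End(\St_{a})\otimes W^{\otimes n}\otimes R)=0$. So $\St_{a}\otimes g$ is a sum of $\Gamma$-morphisms
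\[
\St_{a}\longrightarrow\St_{a}\otimes W^{\otimes n}\otimes U^{\otimes d},
\]
each followed by the $d$th tensor power of $\varepsilon|_{U}$.

These $\Gamma$-morphisms are generated by finitely many. Indeed, $\St_{a}$, $W$ and $U$ are summands of sums of tensor products of the $\Lambda^{i}W$ and $\det^{-1}$. All morphisms between tensor products of the $\Lambda^{i}W$ are generated by products, coproducts and symmetries \cite[Section 4]{BEEO}. This completes Step 1.

\textit{Step 2: for $Z=X\oplus X^{\ast}$, the morphisms $g\colon\one\to Z^{\otimes n}$ form a bounded set.} Take $P$ from Proposition~\ref{P:Structure} and $W=\Hom_{\KK}(P,Z\otimes P)$. Then $W\otimes P\to Z\otimes P$ is an epimorphism. Tensoring $P$ with an object that splits it, we get $Q\neq 0$ such that $Z\otimes Q$ is a retract of $W\otimes Q$. By iteration, $Z^{\otimes n}\otimes Q$ is a retract of $W^{\otimes n}\otimes Q$, through a bounded set of morphisms.

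A morphism $Q\to W^{\otimes n}\otimes Q$ is an $H$-invariant of $W^{\otimes n}\otimes\End_{\KK}(Q)$, followed by the action on $Q$. By Step 1 for $W\oplus\End_{\KK}(Q)$, such morphisms form a bounded set. Hence so do the $g\otimes Q$, and so do the $g$.

By rigidity, there is now one $Y$ such that $Y\otimes g$ comes from $\bC$ for every $g$ between objects of $\bC$. If the source or target of $g$ has a tensor factor $Y$, then the zigzag identity recovers $g$ from $Y\otimes g$ by a symmetry and a partial trace.
\end{proof}

\section{Counting summands}\label{S:Count}

In this section $\bE=\Rep(\GG)$ is generated by $X$, and $\KK$, $H$, $P$ are as in Proposition~\ref{P:Structure}, with $H^{0}$ reductive. Let $G$ be the simply connected cover of $[H^{0},H^{0}]$, and put $\beta=\FPdim X$. The module $\End(\St_{b})$ factors through the adjoint group, so we can define
\[
Y_{b}=P\otimes\Ind_{H^{0}}^{H}\End(\St_{b})\in\bE.
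\]

\begin{Theorem}\label{T:Count}
Let $b$ be large, and let $Z$ be a nonzero summand of $Y_{b}\otimes Y_{b}^{\ast}\otimes X^{\otimes m}$ for some $m$. Then $\nu(Z\otimes X^{\otimes n})\asymp n^{\tau(G)}\beta^{n}$.
\end{Theorem}

We write $\wX$ for the weight lattice of $G$, $R$ for its roots, and $\wX_{j}$ for the $p^{j}$-restricted weights. For $\lambda\in\wX_{j}$, let $Q_{j}(\lambda)$ be the projective cover of $L(\lambda)$ over $G_{j}$. Then
\begin{equation}\label{Eq:Sums}
\sum_{\lambda\in\wX_{j}}\dim L(\lambda)=D^{j},\qquad
\sum_{\lambda\in\wX_{j}}\dim L(\lambda)\dim Q_{j}(\lambda)=p^{j\dim G}.
\end{equation}

\subsection{Two reductions}\label{SS:Reductions}

First, we can replace $\GG$ by $\GG\times_{H}G$, and so $H$ by $G$. To see this, let $M$ be an indecomposable summand of $Z\otimes X^{\otimes n}$. It is a summand of an object induced from an indecomposable representation of $\GG\times_{H}H^{0}$. So its restriction to that group has at most $|H/H^{0}|$ summands. These stay indecomposable over $\GG\times_{H}G$. Indeed, their new endomorphism algebras are graded by the characters of the torus $H^{0}/[H^{0},H^{0}]$, and are local in degree zero, hence local \cite{GG}. Thus $\nu$ changes by a bounded factor.

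Second, let $\wX'\subset\wX$ be the preimage of the $p$-primary part of $\wX/\Z R$. Choose dominant generators $\mu_{1},\dots,\mu_{r}$ of $\wX'$, and put $\mu_{0}=0$. We can arrange that
\begin{equation}\label{Eq:Weights}
L(\mu_{0}),\dots,L(\mu_{r})\text{ are composition factors of one power of }X\otimes X^{\ast}.
\end{equation}
The simple module $\St_{e}^{(1)}$ factors through the adjoint group, so it is a composition factor of a word. For dominant $\mu\in\Z R$ and large $e$, the module $\nabla(\mu)$ occurs in a good filtration of $\St_{e}\otimes\St_{e}^{\ast}$, with multiplicity $\dim\nabla(\mu)_{0}>0$. If $p^{s-1}\wX'\subset\Z R$, then the $L(\mu_{i})^{(s)}$ therefore occur in one power of $X\otimes X^{\ast}$.

Now enlarge $\KK$ to the preimage of $G_{s}$, and identify $G/G_{s}$ with $G$. This gives \eqref{Eq:Weights}. The object $P\otimes\St_{s}$ is projective over the new $\KK$, so there is again a projective generator. The object $Y_{b}\otimes Y_{b}^{\ast}$ becomes $P'\otimes\End(\St_{b-s})^{\otimes 2}$, where $P'$ is projective over $\KK$ and independent of $b$.

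\subsection{Recursion relations}

By \eqref{Eq:Adj}, the functor $\Hom_{\KK}(P,-)$ identifies $\bE$ with the category of $G$-equivariant modules over the finite dimensional algebra $\Lambda=\End_{\KK}(P)^{\mathrm{op}}$. It also identifies $\Rep(\KK)$ with the category of $\Lambda$-modules.

The group $G$ preserves the radical $\mathfrak{r}\subset\Lambda$ and each matrix factor of $\Lambda/\mathfrak{r}$. Since $G$ is simply connected, the simple $\Lambda$-modules extend to objects $U_{i}\in\bE$. The simple objects of $\bE$ are then the $U_{i}\otimes L(\mu)$. Define $G$-modules
\[
W_{i}(M)=\Hom_{\KK}(U_{i},M).
\]
Call $M$ \emph{$a$-good} if it is projective, equivalently injective, over $\KK$, and all $W_{i}(M)$ lie in $\bJ_{a}$.

\begin{Lemma}\label{L:Descent}
For large $a$ and every $a$-good $M$, the map $\End_{\bE}(M)\to\prod_{i}\End_{G}(W_{i}(M))$ is surjective with nilpotent kernel. In particular, $\nu(M)=\sum_{i}\nu(W_{i}(M))$.
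\end{Lemma}

\begin{proof}
The map is restriction to the $\Lambda$-socle $\soc M=\bigoplus_{i}U_{i}\otimes W_{i}(M)$, so its kernel is nilpotent. As an equivariant bimodule, $\mathfrak{r}^{e}/\mathfrak{r}^{e+1}$ is a sum of terms $U_{i}\otimes Y\otimes U_{i'}^{\ast}$, where $Y$ comes from a finite list of $G$-modules. Choose $a$ as in (T2) for this list.

Since $M$ is injective, its socle layers are the $\Hom_{\Lambda}(\mathfrak{r}^{e}/\mathfrak{r}^{e+1},M)$. They are sums of terms $U_{i'}\otimes Y^{\ast}\otimes W_{i}(M)$. So $\Hom_{\Lambda}(M/\soc M,M)$ is filtered by the tilting modules $W_{i'}(M)\otimes Y\otimes W_{i}(M)^{\ast}$. Its first $G$-cohomology vanishes, which gives surjectivity.
\end{proof}

Let $B$ be the matrix of $G$-modules whose entry $B_{i'i}$ is the direct sum of the $L^{\ast}$, over all composition factors $U_{i'}\otimes L$ of $U_{i}\otimes X^{\ast}$. We multiply such matrices using $\oplus$ and $\otimes$. Take $a$ so large that (T2) holds for the entries of $B$.

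If $M$ is $a$-good, then $W_{i}(M\otimes X)=\Hom_{\KK}(U_{i}\otimes X^{\ast},M)$ is filtered by tilting modules $W_{i'}(M)\otimes L^{\ast}$. This filtration splits, so $M\otimes X$ is $a$-good and $W(M\otimes X)\cong W(M)B$, as row vectors. For large $b$ the object $Y_{b}\otimes Y_{b}^{\ast}$ is $a$-good by (T2). Hence so is $Z$, and with $W=W(Z)$ we get
\begin{equation}\label{Eq:Matrix}
\nu(Z\otimes X^{\otimes n})=\nu(WB^{n}),
\end{equation}
where $\nu$ is summed over the entries.

The matrix $\dim B$ describes multiplication by $X^{\ast}$ in the Grothendieck ring of $\Rep(\KK)$. It has positive left and right eigenvectors for $\beta$, given by the Frobenius--Perron dimensions of the simple objects and by those, $d_{i}$, of their projective covers. So it is a direct sum of irreducible matrices of spectral radius $\beta$, as in \cite[Appendix A]{CEOT}. In particular, the nonzero entries of $B^{m}$ have dimension $\asymp\beta^{m}$. The \emph{size} $|V|=\sum_{i}d_{i}\dim V_{i}$ of a row vector satisfies $|VB|=\beta|V|$.

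This proves Theorem~\ref{T:Count} if $G$ is trivial, so assume that it is not. For a $G$-module $M$ and $\lambda\in\wX_{j}$, put
\[
M_{\lambda}=\Hom_{G_{j}}(L(\lambda),M)^{(-j)},\qquad\Phi^{j}M=\bigoplus_{\lambda\in\wX_{j}}M_{\lambda}.
\]
By Steinberg's tensor product theorem, $\Phi^{j}$ is the $j$th iterate of $\Phi^{1}$. The next lemma plays the role of Donkin's tensor product formula in \cite{CEOT}, and it holds for all $p$.

\begin{Lemma}\label{L:Frobenius}
For large $a$, all $j$ and all $M\in\bJ_{j+a}$, the module $\Phi^{j}M$ lies in $\bJ_{a}$, and $\Phi^{j}$ matches the indecomposable summands of $M$ with those of $\Phi^{j}M$. The summand matched with $T\subset M_{\lambda}$ has dimension $\dim Q_{j}(\lambda)\dim T$. It lies in $\bJ_{j+a+1}$ if $T\in\bJ_{a+1}$.
\end{Lemma}

\begin{proof}
A $G_{j}$-projective module $M$ is $G_{j+e}$-projective if and only if $\Phi^{j}M$ is $G_{e}$-projective. Its dimension is $\sum_{\lambda}\dim Q_{j}(\lambda)\dim M_{\lambda}$. So only the first sentence needs proof, and by iteration we can take $j=1$.

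Choose $a$ as in (T2) for the restricted simple modules. Then $M\otimes L(\lambda)^{\ast}\in\bJ_{1}$. By (T1) and (T3), for all dominant $\mu$ we have
\[
H^{1}(G,M_{\lambda}\otimes\nabla(\mu))=H^{1}\big(G,M\otimes L(\lambda)^{\ast}\otimes\nabla(\mu)^{(1)}\big)=0.
\]
So $M_{\lambda}$ has a good filtration. On projective modules, the integral of $G_{1}$ identifies coinvariants with invariants, $G$-equivariantly. So the same argument for $M^{\ast}$ shows that $(M_{\lambda})^{\ast}$ has a good filtration. Thus $M_{\lambda}\in\bJ_{a}$. Now apply Lemma~\ref{L:Descent} with $\GG=G$ and $\KK=G_{1}$.
\end{proof}

We fix $a$, and then $b$, large enough for all of the above.

\subsection{Functional equation}

We regard characters as functions on the torus $\Hom(\wX,\mathbb{C}^{\times})$. For $\xi\in\Hom(\wX,\mathbb{C})$, let $e^{\xi}$ be the corresponding point. For a unitary point $t$, let $d(t)$ be its distance to the annihilator of $\wX'$. This annihilator is finite of order prime to $p$, and all roots are trivial on it.

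\begin{Lemma}\label{L:Gauss}
For every entry $Y$ of $B^{m}$, all unitary $t$ and all $|\xi|\leq 1$, we have
\[
|\ch Y(e^{\xi}t)|\leq C\dim Y\cdot\exp\big(Cm|\xi|^{2}-c\,m\,d(t)^{2}\big).
\]
\end{Lemma}

\begin{proof}
We can move the imaginary part of $\xi$ into $t$, so let $\xi$ be real. Apply Lemma~\ref{L:Det} to $X^{\ast}$ and use \eqref{Eq:Weights}. This gives $Z'\neq 0$ and $m_{1}$ such that the composition factors of all $Z'\otimes L(\mu_{e})$ occur in $(X^{\ast})^{\otimes m_{1}}$. So each column of $B^{m_{1}}$ has an entry whose weights include a translate of $\{-\mu_{0},\dots,-\mu_{r}\}$.

In an irreducible nonnegative matrix, the nonzero entries of high powers are determined by the cyclic classes of the indices. So there is $m_{0}$ such that every nonzero entry of $B^{m_{0}}$ has such weights. Since the $\mu_{e}$ generate $\wX'$, we get entrywise
\[
|\ch B^{m_{0}}(e^{\xi}t)|\leq e^{-c\,d(t)^{2}}\ch B^{m_{0}}(e^{\xi}).
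\]

It remains to bound $\ch B^{m}(e^{\xi})$. On an irreducible block, the Perron eigenvalue of $\ch B(e^{\xi})$ is analytic in $\xi$ and invariant under the Weyl group. So it has no linear term, and is at most $\beta e^{C|\xi|^{2}}$. Its positive eigenvector varies continuously, so the entries of $\ch B^{m}(e^{\xi})$ are at most $C\beta^{m}e^{Cm|\xi|^{2}}$.
\end{proof}

Put $q=p^{j}$ and $\delta=\prod_{\alpha\in R}(1-e^{\alpha})$, and let $T$ be a maximal torus of $G$. For a $G_{j}T$-module $Q$, let $F_{Q}$ be the character of $(Q^{G_{j}})^{(-j)}$.

\begin{Lemma}\label{L:Mahler}
If $Q$ is projective over $G_{j}$, then
\[
\delta(u)F_{Q}(u)=q^{-\rk G}\sum_{t^{q}=u}\delta(t)\ch Q(t).
\]
\end{Lemma}

\begin{proof}
Expand $z=\prod_{\alpha>0}(1-e^{-\alpha})/(1-e^{-q\alpha})$ in negative roots, and let $\bar{z}$ be its image under $e^{\mu}\mapsto e^{-\mu}$. The baby Verma module of highest weight $\mu$ has character $e^{\mu}/z$. The functor $\Hom_{G_{j}T}(-,Q)$ is exact, and its dimension on this module is the coefficient of $e^{\mu}$ in $z\ch Q$, see \cite[II.11]{Ja}.

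Expand $e^{q\gamma}$ in baby Verma characters. Only finitely many terms contribute, and we find that the multiplicity of $q\gamma$ in $Q^{G_{j}}$ is the coefficient of $e^{q\gamma}$ in $\bar{z}z\ch Q$. Now use $\delta(t^{q})\bar{z}z=\delta(t)$.
\end{proof}

\begin{Lemma}\label{L:Mixing}
Let $Q$ be a $G_{j}T$-module that is projective over $G_{j}$, let $Y$ be a nonzero entry of $B^{m}$, and put $x=m/q^{2}$. The following hold with constants independent of $Q,Y,j,m$.
\begin{enumerate}
\item There is $x_{0}\geq 1$ such that, for $x\geq x_{0}$,
\[
\dim(Q\otimes Y)^{G_{j}}\asymp q^{-\dim G}\dim Q\dim Y.
\]
\item Fix a real regular $\eta$ and a number $x_{1}$. For $1\leq x\leq x_{1}$ and $q\geq|\eta|$,
\[
F_{Q\otimes Y}(e^{\eta})\leq Cq^{-\dim G}\ch Q(e^{\eta/q})\dim Y.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{L:Mahler} with $u=e^{\xi}$, where $\xi$ is bounded and $|\xi|\leq q$. Then $t=e^{\xi/q}\zeta$ with $\zeta^{q}=1$, and $|\delta(t)|\leq Cq^{-|R|}(1+q\,d(\zeta))^{|R|}$. For $\zeta\neq 1$ we have $q\,d(\zeta)\geq c$, because the annihilator of $\wX'$ has order prime to $p$. At most $C(1+s)^{\rk G}$ of the $\zeta$ satisfy $q\,d(\zeta)\leq s$. So for $x\geq 1$, Lemma~\ref{L:Gauss} gives
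\begin{equation}\label{Eq:MainTerm}
\begin{aligned}
\delta(e^{\xi})F_{Q\otimes Y}(e^{\xi})={}&q^{-\rk G}(\delta\cdot\ch Q\cdot\ch Y)(e^{\xi/q})\\
&+O\big(q^{-\dim G}e^{Cx|\xi|^{2}-cx}\ch Q(e^{\mathrm{Re}\,\xi/q})\dim Y\big).
\end{aligned}
\end{equation}
Taking $\xi=\eta$ proves (b).

Both sides of (a) depend only on $Q|_{G_{j}}$. So we can take $Q=Q_{j}(\lambda)$, with its standard $T$-action, whose weights are $O(q)$. Fix a real regular $\eta_{0}$ and put $\xi_{0}=\eta_{0}/\sqrt{x}$. By Lemma~\ref{L:Gauss}, the weights of $Y$ have mean square $O(m)$. So, if $\eta_{0}$ is small enough, then for $\xi\in\{\xi_{0},-\xi_{0},i\xi_{0}\}$ we have
\[
|(\ch Q\cdot\ch Y)(e^{\xi/q})|\asymp\dim Q\dim Y,\qquad
|\delta(e^{\xi})|\asymp q^{|R|}|\delta(e^{\xi/q})|\asymp x^{-|R|/2}.
\]
For large $x$ the error term in \eqref{Eq:MainTerm} is therefore negligible, and $|F_{Q\otimes Y}(e^{\xi})|$ has the order claimed in (a). Since $F=F_{Q\otimes Y}$ has nonnegative coefficients,
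\[
|F(e^{i\xi_{0}})|\leq F(1)\leq\tfrac{1}{2}\big(F(e^{\xi_{0}})+F(e^{-\xi_{0}})\big).\qedhere
\]
\end{proof}

Put $\omega=D/p^{\dim G}$. By Lemma~\ref{L:Mixing}(a) and \eqref{Eq:Sums}, every row vector $V$ with entries in $\bJ_{j}$ satisfies
\begin{equation}\label{Eq:Socle}
\dim\Phi^{j}(VB^{m})\asymp\omega^{j}\beta^{m}|V|\qquad\text{for }m\geq x_{0}p^{2j}.
\end{equation}

\subsection{Most summands are deep}

\begin{Lemma}\label{L:Deep}
For $j\geq a$, the indecomposable summands of $WB^{n}$ outside $\bJ_{j}$ have total size at most $C\beta^{n}\exp(-cn/p^{2j})$.
\end{Lemma}

\begin{proof}
Let $i\geq a$ and $m_{i}=\lceil x_{0}p^{2i+2}\rceil$. Consider $M=V\otimes Y$, where $V\in\bJ_{i}$ and $Y$ is an entry of $B^{m_{i}}$. We claim that $M$ has a summand in $\bJ_{i+1}$ of dimension at least $c\dim M$.

For $\lambda\in\wX_{i-a}$, the $G_{a+1}$-block of $\St_{a+1}$ is a summand of $M_{\lambda}$ that lies in $\bJ_{a+1}$. Its dimension is
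\[
\dim\St_{a+1}\cdot\dim\big(L(\lambda)^{\ast}\otimes\St_{a+1}^{(i-a)}\otimes V\otimes Y\big)^{G_{i+1}}.
\]
The module $\St_{a+1}^{(i-a)}\otimes V$ is projective over $G_{i+1}$. So this dimension is at least $c\,p^{-(i-a)\dim G}\dim L(\lambda)\dim M$, by Lemma~\ref{L:Mixing}(a). Multiply by $\dim Q_{i-a}(\lambda)$ and sum over $\lambda$. The claim now follows from Lemma~\ref{L:Frobenius} and \eqref{Eq:Sums}.

Each $\bJ_{i}$ is stable under $B$. So every $m_{i}$ factors of $B$ move at least a proportion $c$ of what lies in $\bJ_{i}$ into $\bJ_{i+1}$, where it stays. We can assume $n\geq p^{2j}$. Allot $\lfloor 2^{i-j}n\rfloor$ factors to level $i$, successively for $i=a,\dots,j-1$. The proportion that fails to reach $\bJ_{j}$ is at most
\[
\sum_{i<j}C\exp\big(-c\,(p^{2}/2)^{j-i}\,n/p^{2j}\big)\leq C\exp(-cn/p^{2j}).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:Count}]
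If $p^{2j}\asymp n$, then $\omega^{j}\asymp n^{\tau(G)}$. Let $n$ be large, and write $n=n_{1}+n_{2}$ with $n_{1}=\lfloor n/2\rfloor$. By \eqref{Eq:Matrix} we have to estimate $\nu(WB^{n})$.

\textit{Upper bound.} Let $r$ be maximal with $x_{0}p^{2r}\leq n_{2}$. Write $WB^{n_{1}}=V_{a}\oplus\dots\oplus V_{r}$, where $V_{j}$ has entries in $\bJ_{j}$ and, for $j<r$, has no summand in $\bJ_{j+1}$. The number of summands of a module is at most the length of its $G_{j}$-socle. So \eqref{Eq:Socle} and Lemma~\ref{L:Deep} give
\[
\nu(WB^{n})\leq\sum_{j=a}^{r}\dim\Phi^{j}(V_{j}B^{n_{2}})
\leq C\beta^{n}\sum_{j\leq r}\omega^{j}\exp\big(-cp^{2(r-j)}\big)\leq C\omega^{r}\beta^{n}.
\]

\textit{Lower bound.} By Lemma~\ref{L:Deep} there is $j$, with $p^{2j}\asymp n$ and $x_{0}p^{2j}\leq n_{2}$, such that $WB^{n_{1}}$ has a summand $V$ of at least half its size with entries in $\bJ_{j+a}$. By Lemma~\ref{L:Frobenius},
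\[
\Phi^{j}(VB^{n_{2}})=\bigoplus_{\mu}T(\mu)^{\oplus m_{\mu}}\quad\text{with}\quad\sum_{\mu}m_{\mu}\leq\nu(WB^{n}).
\]
By \eqref{Eq:Socle} we have $\sum_{\mu}m_{\mu}\dim T(\mu)\geq c\,\omega^{j}\beta^{n}$.

Each $T(\mu)$ is a summand of a product of fundamental tilting modules with highest weight $\mu$. So there is a real regular $\eta$ with
\[
(\dim T(\mu))^{2}\leq e^{\langle\mu,\eta\rangle}\leq\ch T(\mu)(e^{\eta})\qquad\text{for all }\mu.
\]
We have $\ch L(\lambda)^{\ast}(e^{\eta/q})\leq C\dim L(\lambda)$ for $\lambda\in\wX_{j}$. By Lemma~\ref{L:Gauss}, the entries of $\ch V(e^{\eta/q})$ are at most $C\beta^{n_{1}}$. So Lemma~\ref{L:Mixing}(b) gives $\sum_{\mu}m_{\mu}(\dim T(\mu))^{2}\leq C\omega^{j}\beta^{n}$. The Cauchy--Schwarz inequality now yields $\sum_{\mu}m_{\mu}\geq c\,\omega^{j}\beta^{n}$.
\end{proof}

\section{The main theorem}

\subsection{Conclusion}

\begin{proof}[Proof of Main Theorem \ref{T:Main}]
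Decompose $1\in\bk S_{n}$ into primitive orthogonal idempotents. Let $s_{n}(r)$ be the number of them that are nonzero on $(\bk^{r})^{\otimes n}$. By Schur--Weyl duality and \eqref{Eq:COT} for $GL_{r}$, we have $s_{n}(r)^{1/n}\to r$. If $X$ were not moderate, then $b_{n}\geq s_{n}(r)$ for all $r$, and $b_{n}$ would grow superexponentially. So $X$ is moderate.

\textit{(a).} Restrict $\bC$ to the summands of sums of words. Take $\bE$ from Proposition~\ref{P:Envelope}, and extend scalars so that Proposition~\ref{P:Structure} applies. Let $Y$ be as in Theorem~\ref{T:Full} and $Y_{b}$ as in Theorem~\ref{T:Count}.

Since $X$ is ample, some $X^{\otimes m}$ has a nonzero summand $Z$ in $\bE$ that splits the evaluations of $Y$ and $Y_{b}$. Then $Z$ is a summand of both $Y\otimes Y^{\ast}\otimes X^{\otimes m}$ and $Y_{b}\otimes Y_{b}^{\ast}\otimes X^{\otimes m}$. View the idempotents of $Z\otimes X^{\otimes n}$ as endomorphisms of $X^{\otimes(m+n)}$. They factor through $Y\otimes Y^{\ast}\otimes X^{\otimes(m+n)}$, so they come from $\bC$ by Theorem~\ref{T:Full}. Orthogonal idempotents lift along surjections of finite dimensional algebras, and therefore
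\[
b_{n}\leq\nu_{\bE}(X^{\otimes n})\leq\nu_{\bE}(Z\otimes X^{\otimes n})\leq b_{n+m}.
\]
Theorem~\ref{T:Count} now gives (a), with $\beta=\FPdim X$.

\textit{(b).} By Theorem~\ref{T:Fiber}, the tensor category generated by $F(X)$ maps exactly to a finite one. Let $\beta'$ be the Frobenius--Perron dimension of the image of $X$ there. Then $b_{n}\leq\ell(F(X)^{\otimes n})\leq\beta'^{n}$, so it suffices to show $\beta'\leq\beta$.

Let $M=X^{\otimes m}\otimes(X^{\ast})^{\otimes m}$, and let $r$ be the multiplicity of $\one$ in its image. This is at least the sum of the squares of the multiplicities in the image of $X^{\otimes m}$, so $r\geq c\beta'^{2m}$. An idempotent of $\bk S_{n}$ that is nonzero on $(\bk^{r})^{\otimes n}$ is nonzero on $M^{\otimes n}$, as one sees on the associated graded of a composition series. Hence $s_{n}(r)\leq b_{n}(M)\leq\beta^{2mn}$, and so $r\leq\beta^{2m}$. Let $m\to\infty$.
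\end{proof}

\subsection{Reductive groups and supergroups}\label{SS:Super}

It remains to justify Example~\ref{E:Super}. Let $\bE$ be the tensor category generated by $X$. For a reductive group, take $\KK$ trivial and $P_{0}=\one$. For a supergroup, let $\GG\subset GL(X)$ be generated by the supergroup and the parity operator, and let $\KK$ be generated by the first Frobenius kernel and the parity operator. Let $P_{0}$ be induced from the representation $\End(\St_{1})$ of the even part. In both cases $H=\GG/\KK$ is connected reductive with the given root system, and $P_{0}$ is projective over $\KK$.

The object $P_{0}\otimes T(2\rho)$, with $T(2\rho)\in\Rep(H)$, is ample. Indeed, after tensoring with $P_{0}$, a short exact sequence splits over $\KK$, so its class lies in $H^{1}(H,W)$ for a finite dimensional $W$. Tensoring further with $T(2n\rho)$ moves the class to $H^{1}(H,W\otimes\End T(2n\rho))$. This group vanishes for large $n$, by (T1) and (T2).

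So $X$ is ample by Lemma~\ref{L:Ample}. The proof of Main Theorem~\ref{T:Main}(a) now applies directly in $\bE$, with this $H$.

\end{document}
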